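\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\rep}{\overline{\rho}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nq}{\mathrm{N}\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}

\title{\bf A short proof of asymptotic Fermat for signatures $(p,p,2)$ and $(p,p,3)$ under Mocanu's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a totally real field and let $\ell$ be $2$ or $3$. Mocanu gave an $S$-unit criterion which bounds the prime $p$ in the primitive, non-trivial solutions of $a^p+b^p=c^\ell$ over $K$ with $b$ divisible by a chosen prime above $\ell$. We give a short proof of her two main theorems, at full strength and for both values of $\ell$ at once. We twist the Frey curve before lowering the level, so that the chosen prime divides the level exactly once. This removes the image of inertia comparison at that prime. The passage from elliptic curves to $S$-units is reduced to one identity for the discriminant and one for the $j$-invariant.
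\end{abstract}

\section{Introduction}

\subsection{Historical background}
Wiles' proof of Fermat's Last Theorem supplied a method for many other ternary equations. One attaches an elliptic curve to a solution, and uses modularity and level lowering to relate this curve to one of finitely many newforms. Among the first equations treated in this way were
\begin{equation}\label{fermat}
a^p+b^p=c^\ell,\qquad \ell\in\{2,3\},
\end{equation}
which are said to have \textit{signature} $(p,p,\ell)$. Here $p$ is prime, and the solutions of interest are those which are \textit{non-trivial} ($abc\neq0$) and \textit{primitive} ($a,b,c$ generate pairwise coprime ideals). Darmon and Merel \cite{DM} showed that there are none in $\mathbb{Z}$ for $p\geq7$.

Over a general totally real field the newforms cannot be listed and eliminated one at a time. For signature $(p,p,p)$, Freitas and Siksek \cite{FS} instead turned a surviving newform into an elliptic curve, and that curve into a solution of an $S$-unit equation. They controlled the valuations of this solution by comparing images of inertia. I\c{s}ik, Kara and \"Ozman \cite{IKO} carried the method over to signature $(p,p,2)$ for fields of narrow class number one. Mocanu \cite{Moc} weakened the condition on the class group and also treated signature $(p,p,3)$.

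\subsection{Our results}
Let $S_K$ be the set of primes of $K$ above $\ell$. For a finite set of primes $S$, let $\Cl_S(K)$ be the quotient of $\Cl(K)$ by the classes of the primes in $S$. This is the class group of the ring $\cO_S$ of $S$-integers. Put
\[
m=2^6\ \text{ if }\ell=2,\qquad m=3^3\ \text{ if }\ell=3.
\]
We reprove the following statement, whose two cases are Theorems 3 and 9 of \cite{Moc}.

\begin{theorem}[Mocanu's Main Theorem for $(p,p,2)$ and $(p,p,3)$]\label{main}
Fix $\ell\in\{2,3\}$ and a totally real number field $K$ such that $\Cl_{S_K}(K)[\ell]=\{1\}$. Assume that $\fP\in S_K$ satisfies
\begin{equation}\label{hyp}
|v_\fP(\alpha/\beta)|\leq v_\fP(m)\quad\text{whenever}\quad
\alpha+\beta=\gamma^\ell,\ \ \alpha,\beta\in\cO_{S_K}^*,\ \ \gamma\in\cO_{S_K}.
\end{equation}
Then the primes $p$ for which \eqref{fermat} has a primitive, non-trivial solution $(a,b,c)\in\cO_K^3$ with $\fP\mid b$ are bounded by a constant $B_K$ depending only on $K$.
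\end{theorem}

Like the earlier proofs, ours rests on four general theorems: modularity, irreducibility, level lowering and a known case of the Eichler--Shimura conjecture. They are stated in Section \ref{prelim}. No result of \cite{Moc} is used. The rest of the argument is simplified in three ways.

\begin{enumerate}
\item \emph{There is no comparison of inertia at $\fP$.} In \cite{Moc} one proves that inertia at $\fP$ acts on the $p$-torsion of the Frey curve through a group of order divisible by $p$. This is used first to obtain an elliptic curve from \cite[Corollary 2.2]{FS}, which depends on a theorem of Jarvis comparing the level of a newform with its Serre level. It is used again to find the reduction type of that curve. We apply level lowering to a quadratic twist that is multiplicative at $\fP$. Then $\fP$ divides the level exactly once, and this gives both the curve and its reduction type.

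\item \emph{Two identities replace the valuation analysis.} The Frey curve and the curve obtained from it belong to one family, indexed by the solutions of $\alpha+\beta=\gamma^\ell$, for which
\[
\Delta=m\alpha\beta^\ell,\qquad j=G(m\alpha/\beta)+m\beta/\alpha
\]
with $G$ a monic integer polynomial. These formulas take the place of the divisibility arguments of \cite[Section 2.1]{Moc} and of the case distinctions that end each of the two main proofs there. The second also shows that $v_\fP(j)\to-\infty$ along the Frey curves, so no separate lemma on their modularity is needed.

\item \emph{One equality of traces does two jobs.} It shows that the newform is rational, and it supplies the point of order $\ell$. It holds whether the Frey curve has good or multiplicative reduction at the prime in question, and it needs no bound on Hecke eigenvalues.
\end{enumerate}

Several of the ideas are borrowed. The overall plan is that of \cite{FS} and \cite{Moc}, and goes back to an argument of Mazur described in \cite{FS}. The Frey curves are those of \cite{DM} up to twist. The formulas for $j$ are the classical parametrizations of $X_0(2)$ and $X_0(3)$, which also appear in \cite{Moc}, and we use the class group as Mocanu does. The twist in (i) occurs inside the proof of \cite[Corollary 2.2]{FS}. There it is applied to the newform after level lowering, so the level of the twisted form still has to be determined. Our change is to twist first, by an element chosen from a fixed finite set.

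\subsection{Recent progress}
Theorem \ref{main} has been extended to equations with coefficients by Kumar and Sahoo \cite{KS2,KS3}, by Kara, Nomden and \"Ozman \cite{KNO}, and by Cakti, I\c{s}ik, Kara and \"Ozman \cite{CIKO}. These papers follow the scheme of \cite{Moc}.

For signature $(p,p,p)$, Freitas and Kraus \cite[Section 2]{FK} fix a newform that occurs for infinitely many exponents, and turn congruences of traces into equalities. Item (iii) is a variant of their argument. They use the Ramanujan bound to exclude multiplicative reduction, and they transfer local information through inertial types. Normalizing a Frey curve so that it becomes multiplicative at a given prime is classical over $\mathbb{Q}$. In the same spirit, Billerey, Chen, Dieulefait and Freitas \cite{BCDF} twist a Frey variety of signature $(r,r,p)$ by an explicit character before lowering the level.

\subsection{Notational conventions}
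From now on $K$ is totally real, with absolute Galois group $G_K$. For a prime $\fq$ of $K$ we write $v_\fq$ for the normalized valuation, $\Nq$ for the norm, and $\sigma_\fq\in G_K$ for any Frobenius element at $\fq$. For an elliptic curve $E/K$ we write $\rep_{E,p}$ for the representation on $E[p]$, $\Delta_\fq(E)$ for a minimal discriminant at $\fq$, and $E^{(d)}$ for the quadratic twist by $d$. At a prime of good reduction, $a_\fq(E)$ is the trace of Frobenius. A \textit{newform} is a cuspidal Hilbert newform $\ff$ over $K$ of parallel weight $2$ and trivial character. Its Hecke eigenvalues $a_\fq(\ff)$ are algebraic integers and generate a number field $\mathbb{Q}_\ff$.

\section{Preliminaries}\label{prelim}

\subsection{Elliptic Curves}
For $\alpha,\beta\in K^*$ and $\gamma\in K$ with $\alpha+\beta=\gamma^\ell$, define
\[
E_{\alpha,\beta,\gamma}:\quad
\begin{cases}
Y^2=X^3+2\gamma X^2+\beta X & \text{if }\ell=2,\\
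Y^2+3\gamma XY+\beta Y=X^3 & \text{if }\ell=3.
\end{cases}
\]
The usual formulas give
\begin{equation}\label{disc}
\Delta=m\alpha\beta^\ell,\qquad
c_4=\begin{cases}16(\beta+4\alpha)&\text{if }\ell=2,\\ 9\gamma(\beta+9\alpha)&\text{if }\ell=3.\end{cases}
\end{equation}
In terms of $t=m\alpha/\beta$, the $j$-invariant is $(t+16)^3/t$ if $\ell=2$ and $(t+27)(t+3)^3/t$ if $\ell=3$. Both numerators have constant term $m^2$, so
\begin{equation}\label{j}
j=G(m\alpha/\beta)+m\beta/\alpha,\qquad G\in\mathbb{Z}[X]\text{ monic of degree }\ell.
\end{equation}

The point $(0,0)$ has order $\ell$. Conversely, every elliptic curve over $K$ with a $K$-rational point of order $\ell$ has a model $E_{\alpha,\beta,\gamma}$. For $\ell=2$, write the curve as $Y^2=\text{cubic}$ and move the point to $(0,0)$. For $\ell=3$, move the point to $(0,0)$ and its tangent to $Y=0$. The point is a flex, so $a_2=a_4=a_6=0$. In both cases the two remaining coefficients determine $\beta$ and $\gamma$, and we put $\alpha=\gamma^\ell-\beta$. Then $\alpha\beta\neq0$ by \eqref{disc}.

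\begin{lemma}\label{jlemma}
Let $E=E_{\alpha,\beta,\gamma}$ and let $v=v_\fq$ for any prime $\fq$. Then $v(j_E)\geq0$ if and only if $|v(\alpha/\beta)|\leq v(m)$. If $v(\alpha/\beta)>v(m)$, then $v(j_E)=v(m)-v(\alpha/\beta)$.
\end{lemma}

\begin{proof}
The inequality $|v(\alpha/\beta)|\leq v(m)$ says that $m\alpha/\beta$ and $m\beta/\alpha$ are both integral at $\fq$. If it holds, $j_E$ is integral at $\fq$ by \eqref{j}. If it fails, exactly one of these two numbers has negative valuation, because their product is $m^2$. Then \eqref{j} gives $v(j_E)=\ell\,v(m\alpha/\beta)<0$ or $v(j_E)=v(m\beta/\alpha)<0$ respectively.
\end{proof}

\begin{lemma}\label{units}
Let $S\supseteq S_K$ be a finite set of primes with $\Cl_S(K)[\ell]=\{1\}$. If $E_{\alpha,\beta,\gamma}$ has good reduction outside $S$, then there is $\delta\in K^*$ such that
\[
(\alpha/\delta^\ell,\ \beta/\delta^\ell,\ \gamma/\delta)\in\cO_S^*\times\cO_S^*\times\cO_S.
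\]
\end{lemma}

\begin{proof}
Let $\fq\notin S$. Since $v_\fq(j)\geq0$ and $v_\fq(m)=0$, Lemma \ref{jlemma} gives $v_\fq(\alpha)=v_\fq(\beta)$. Hence $v_\fq(\Delta)=(\ell+1)v_\fq(\beta)$. Good reduction makes $v_\fq(\Delta)$ a multiple of $12$, and so of $\ell$. Therefore $\ell\mid v_\fq(\beta)$.

It follows that $\alpha\cO_S=\beta\cO_S=I^\ell$ for a fractional ideal $I$ of $\cO_S$. By the assumption on the class group, $I=\delta\cO_S$ for some $\delta$. So $\alpha/\delta^\ell$ and $\beta/\delta^\ell$ are $S$-units. Their sum is $(\gamma/\delta)^\ell$, whence $\gamma/\delta\in\cO_S$.
\end{proof}

We also need some standard facts about semistable primes. If $E/K$ is semistable at $\fq$, put
\[
\tau_\fq(E)=\begin{cases}
a_\fq(E)&\text{for good reduction},\\
1+\Nq&\text{for split multiplicative reduction},\\
-(1+\Nq)&\text{for non-split multiplicative reduction}.
\end{cases}
\]
Hasse's bound gives $|\tau_\fq(E)|\leq1+\Nq$. For every rational prime $r$ with $\fq\nmid r$,
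\begin{gather}
\tr\rep_{E,r}(\sigma_\fq)\equiv\tau_\fq(E),\qquad \det\rep_{E,r}(\sigma_\fq)\equiv\Nq\pmod r,\label{trace}\\
\rep_{E,r}\text{ is unramified at }\fq\text{ if }r\mid v_\fq(\Delta_\fq(E)).\label{unram}
\end{gather}
For good reduction see \cite[Chapters V and VII]{S1}. For multiplicative reduction, $E$ is a Tate curve over $K_\fq$ up to an unramified quadratic twist \cite[Chapter V]{S2}. Both statements then hold because the $r$-torsion of a Tate curve is generated by $\mu_r$ and an $r$-th root of the Tate parameter, and this parameter has valuation $v_\fq(\Delta_\fq(E))$.

The next lemma is the well-known prime case of a theorem of Katz \cite{Katz}.

\begin{lemma}\label{torsion}
If $a_\fq(E)\equiv1+\Nq\pmod\ell$ for all but finitely many $\fq$, then $E$ is $K$-isogenous to a curve with a $K$-rational point of order $\ell$.
\end{lemma}

\begin{proof}
By \eqref{trace} and Chebotarev's theorem, $\tr\rep_{E,\ell}=1+\det\rep_{E,\ell}$ on $G_K$. So $\rep_{E,\ell}$ has the same characteristic polynomials as $1\oplus\det\rep_{E,\ell}$. By the Brauer--Nesbitt theorem there is a stable line $L\subset E[\ell]$ such that $G_K$ acts trivially on $L$ or on $E[\ell]/L$. Take $E$ in the first case and $E/L$ in the second.
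\end{proof}

\subsection{Modularity Results}
An elliptic curve over $K$ is \textit{modular} if its $L$-function is that of a newform. The following is due to Freitas, Le Hung and Siksek \cite[Theorem 5]{FLS}.

\begin{theorem}\label{modularity}
The $j$-invariants of the non-modular elliptic curves over $K$ form a finite set.
\end{theorem}

\subsection{Irreducibility of mod \texorpdfstring{$p$}{p} representations}
\begin{theorem}\label{irred}
There is a constant $C_K$ such that $\rep_{E,p}$ is irreducible whenever $p>C_K$ and $E/K$ is semistable at all primes above $p$.
\end{theorem}

For Galois $K$ this is \cite[Theorem 6]{FS}, proved in \cite{FS2}. The general case follows by passing to the Galois closure of $K$, which is totally real. Semistability is preserved by this base change, and irreducibility over the larger field implies irreducibility over $K$.

\subsection{Level lowering}
We use \cite[Theorem 7]{FS}, which combines work of Fujiwara, Jarvis and Rajaei. That theorem requires $p\geq5$, $e(\fq/p)<p-1$ for all $\fq\mid p$, and $\mathbb{Q}(\zeta_p)^+\not\subseteq K$. All three conditions follow from the bound on $p$ below.

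\begin{theorem}\label{ll}
Let $E/K$ be a modular elliptic curve of conductor $\cN_E$, and let $p>2[K:\mathbb{Q}]+1$ be a prime with $\rep_{E,p}$ irreducible. Assume that at every $\fq\mid p$ the curve $E$ is semistable and $p\mid v_\fq(\Delta_\fq(E))$. Put
\[
\cN_p=\cN_E\Big/\prod_{\substack{\fq\,\|\,\cN_E\\ p\,\mid\, v_\fq(\Delta_\fq(E))}}\fq .
\]
Then there are a newform $\ff$ of level $\cN_p$ and a prime $\varpi\mid p$ of $\mathbb{Q}_\ff$ such that
\[
\tr\rep_{E,p}(\sigma_\fq)\equiv a_\fq(\ff)\pmod\varpi\qquad\text{for all }\fq\nmid p\,\cN_p.
\]
\end{theorem}

\subsection{Eichler--Shimura}
Only the following case of the Eichler--Shimura conjecture is needed. See \cite[Theorem 8]{FS} and the paragraph after it, and \cite{D,Z} for proofs.

\begin{theorem}\label{ES}
Let $\ff$ be a newform of level $\cN$ with $\mathbb{Q}_\ff=\mathbb{Q}$. If some prime divides $\cN$ exactly once, then the $L$-function of $\ff$ is that of an elliptic curve $E_\ff/K$ of conductor $\cN$.
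\end{theorem}

\section{Signatures \texorpdfstring{$(p,p,2)$ and $(p,p,3)$}{(p,p,2) and (p,p,3)}}
Fix $\fP\in S_K$. In this section a \textit{solution with exponent $p$} is a primitive, non-trivial solution $(a,b,c)\in\cO_K^3$ of \eqref{fermat} with $\fP\mid b$.

\subsection{Frey Curve}
The Frey curve of such a solution is $E_{\alpha,\beta,\gamma}$ with $(\alpha,\beta,\gamma)=(b^p,a^p,c)$.

\begin{lemma}\label{frey}
Let $E$ be the Frey curve of a solution with exponent $p>v_\fP(m)$.
\begin{enumerate}
\item At every $\fq\notin S_K$ the curve $E$ is semistable, $p\mid v_\fq(\Delta_\fq(E))$, and $\tau_\fq(E)\equiv1+\Nq\pmod\ell$.
\item We have $v_\fP(j_E)=v_\fP(m)-p\,v_\fP(b)$. This integer is negative and prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\fq\nmid ab$, then $\Delta=m(a^\ell b)^p$ is a unit at $\fq$. Otherwise $\fq$ divides just one of $a$ and $b$, and does not divide $\ell c$, so $c_4$ is a unit at $\fq$ by \eqref{disc}. In either case the model is minimal and semistable at $\fq$, with $v_\fq(\Delta)=p\,v_\fq(a^\ell b)$. Since $\rep_{E,\ell}$ fixes the point $(0,0)$, we have $\tr\rep_{E,\ell}=1+\det\rep_{E,\ell}$. The congruence follows from \eqref{trace} with $r=\ell$.

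(ii) Apply Lemma \ref{jlemma}, noting that $v_\fP(\alpha/\beta)=p\,v_\fP(b)\geq p>v_\fP(m)>0$.
\end{proof}

\subsection{Level Lowering and Eichler--Shimura}
The next theorem needs no assumption on the class group or on $S$-units.

\begin{theorem}\label{curve}
Assume that there are solutions with infinitely many prime exponents. Then some elliptic curve $E'/K$ has good reduction outside $S_K$, a $K$-rational point of order $\ell$, and $v_\fP(j_{E'})<0$.
\end{theorem}

\begin{proof}
Let $\Pi$ be an infinite set of such exponents, all larger than $v_\fP(m)$. For each $p\in\Pi$ choose a solution, and call its Frey curve $E_p$. We shall replace $\Pi$ by an infinite subset finitely many times.

\medskip\noindent\textbf{Step (1): the twist.}
Since $v_\fP(j_{E_p})<0$, some quadratic twist of $E_p$ over $K_\fP$ has multiplicative reduction \cite[Theorem V.5.3]{S2}. The group $K_\fP^*/(K_\fP^*)^2$ is finite, and each of its classes contains an element of $\cO_K$, because the squares form an open subgroup. After shrinking $\Pi$, there is therefore a single non-zero $d\in\cO_K$ such that $E_p^{(d)}$ has multiplicative reduction at $\fP$ for every $p\in\Pi$. By Lemma \ref{frey}(ii),
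\begin{equation}\label{keep}
v_\fP\big(\Delta_\fP(E_p^{(d)})\big)=-v_\fP(j_{E_p})\not\equiv0\pmod p.
\end{equation}
Let $\chi:G_K\to\{\pm1\}$ be the character of $K(\sqrt d)/K$, and put $T=S_K\cup\{\fq:\fq\mid2d\}$. At each $\fq\notin T$ the character $\chi$ is unramified. So by Lemma \ref{frey}(i), $E_p^{(d)}$ is semistable at $\fq$ and $p\mid v_\fq(\Delta_\fq(E_p^{(d)}))$.

\medskip\noindent\textbf{Step (2): the newform.}
The curves $E_p^{(d)}$ and $E_p$ have the same $j$-invariant, and its valuation at $\fP$ tends to $-\infty$ as $p$ grows. By Theorem \ref{modularity}, $E_p^{(d)}$ is modular for large $p$. A large $p$ also lies below no prime of $T$. After removing finitely many primes from $\Pi$, we may thus apply Theorems \ref{irred} and \ref{ll} to every $E_p^{(d)}$.

By Step (1) the resulting level $\cN_p$ is supported on $T$, and \eqref{keep} shows that $\fP\,\|\,\cN_p$. The exponent of a prime $\fq$ in the conductor of an elliptic curve is at most $2+3v_\fq(3)+6v_\fq(2)$ \cite[Theorem IV.10.4]{S2}. Hence only finitely many levels, and finitely many newforms, can occur. Shrinking $\Pi$ once more, we may assume that the same newform $\ff$ occurs for all $p\in\Pi$. Its level $\cN$ is supported on $T$ and satisfies $\fP\,\|\,\cN$. By \eqref{trace}, for each $p\in\Pi$ there is a prime $\varpi_p\mid p$ of $\mathbb{Q}_\ff$ with
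\begin{equation}\label{cong}
\chi(\sigma_\fq)\,a_\fq(\ff)\equiv\tau_\fq(E_p)\pmod{\varpi_p}\qquad\text{for all }\fq\notin T,\ \fq\nmid p.
\end{equation}

\medskip\noindent\textbf{Step (3): the eigenvalues.}
Fix $\fq\notin T$. The integers $\tau_\fq(E_p)$ are bounded independently of $p$, so one value $\tau$ is taken for infinitely many $p\in\Pi$. By \eqref{cong}, the algebraic integer $\chi(\sigma_\fq)a_\fq(\ff)-\tau$ is divisible by infinitely many primes of $\mathbb{Q}_\ff$, and so it is zero. Lemma \ref{frey}(i) now gives
\begin{equation}\label{eigen}
\chi(\sigma_\fq)\,a_\fq(\ff)\in1+\Nq+\ell\,\mathbb{Z}\qquad\text{for all }\fq\notin T.
\end{equation}
In particular, every Galois conjugate of $\ff$ has the same eigenvalues as $\ff$ outside $T$. By strong multiplicity one, $\mathbb{Q}_\ff=\mathbb{Q}$.

\medskip\noindent\textbf{Step (4): the curve.}
As $\fP\,\|\,\cN$, Theorem \ref{ES} provides a curve $E_\ff$ of conductor $\cN$, and this curve has multiplicative reduction at $\fP$. Put $E'=E_\ff^{(d)}$. Then $v_\fP(j_{E'})<0$, and $a_\fq(E')=\chi(\sigma_\fq)a_\fq(\ff)$ for all $\fq\notin T$.

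Let $p\in\Pi$. By \eqref{trace} and \eqref{cong}, $\rep_{E',p}$ and $\rep_{E_p,p}$ have the same trace and determinant at almost all Frobenius elements. The second is irreducible, since its twist by $\chi$ is. So they are isomorphic, by the theorems of Chebotarev and Brauer--Nesbitt.

Now let $\fq\notin S_K$. By this isomorphism, Lemma \ref{frey}(i) and \eqref{unram}, $E'[p]$ is unramified at $\fq$ for every $p\in\Pi$ with $\fq\nmid p$. There are infinitely many such $p$, so $E'$ has good reduction at $\fq$ by the criterion of N\'eron--Ogg--Shafarevich \cite[Theorem VII.7.1]{S1}.

Finally, by \eqref{eigen} and Lemma \ref{torsion}, we may replace $E'$ by a $K$-isogenous curve with a $K$-rational point of order $\ell$. Good reduction and potentially multiplicative reduction are invariant under $K$-isogeny, so the other two properties persist.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
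\begin{proof}
Suppose that there are solutions with infinitely many prime exponents, and let $E'$ be the curve of Theorem \ref{curve}. It has a $K$-rational point of order $\ell$, so it has a model $E_{\alpha,\beta,\gamma}$. Lemma \ref{units} rescales $(\alpha,\beta,\gamma)$ to a solution of the equation in \eqref{hyp} without changing $\alpha/\beta$. Hence $|v_\fP(\alpha/\beta)|\leq v_\fP(m)$. Lemma \ref{jlemma} then gives $v_\fP(j_{E'})\geq0$, which contradicts Theorem \ref{curve}.

So only finitely many exponents occur. For a given $K$ there are finitely many pairs $(\ell,\fP)$ satisfying the hypotheses, and one bound $B_K$ serves for all of them.
\end{proof}

\begin{remark}
The proof gives no value for $B_K$, and Theorem \ref{main} asserts none. For general $K$ the constant in \cite{Moc} is also ineffective, since Theorem \ref{modularity} is.
\end{remark}

\begin{remark}
The same proof handles coefficients. Consider $ua^p+wb^p=zc^\ell$, where $u,w,z\in\cO_K$ are fixed and prime to $\ell$. Replace $S_K$ by the set of primes dividing $\ell uwz$, and keep $\fP\mid\ell$. Lemma \ref{frey} holds, by the same argument, for
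\[
(\alpha,\beta,\gamma)=(z^{\ell-1}wb^p,\ z^{\ell-1}ua^p,\ zc),
\]
and nothing else about the Frey curve was used. So Theorem \ref{main} holds for this equation, with a bound depending also on $u,w,z$. For $\ell=2$ this recovers the totally real case of \cite[Theorem 1.1]{CIKO}.
\end{remark}

\end{document}
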